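\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.0in,8.6in},centering]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\di}{\mathsf{d}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\interior}{int}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal bounds on Wasserstein distances]{Eigenfunctions, dimension and optimal bounds on Wasserstein distances}
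\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle Steinerberger's conjecture on the $p$-Wasserstein distance between the positive and negative parts of a Laplace eigenfunction in the setting of compact $\RCD$ spaces. It holds for every $p\in[1,\infty]$ on $\RCD(K,N)$ spaces, and it fails for every $p$ on some $\RCD(K,\infty)$ space. Up to universal factors, the best constant in the upper bound on $\RCD(0,N)$ spaces is $q\sqrt{\log(eN/q)}$, where $q=\min\{p,N\}$.
\end{abstract}
\maketitle

\section{Introduction}
A Laplace eigenfunction $f$ of eigenvalue $\lambda>0$ oscillates at the scale $\lambda^{-1/2}$, and one expects this to be the distance that the mass of $f^+$ has to cover in order to reach $f^-$. Let $\mm$ be the reference measure, let $W_p$ be the $p$-Wasserstein distance, and put
\[
\mu_f^\pm:=\frac{2f^\pm\mm}{\|f\|_{L^1}},\qquad \cW_p(f):=\sqrt\lambda\;W_p(\mu_f^+,\mu_f^-),\qquad p\in[1,\infty].
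\]
Thus $W_p(f^+\mm,f^-\mm)=\cW_p(f)\,\lambda^{-1/2}(\|f\|_{L^1}/2)^{1/p}$. The number $\cW_p(f)$ is non-decreasing in $p$, and it does not change if the function, the distance or the measure is rescaled. Steinerberger \cite{St} conjectured that on a closed Riemannian manifold
\begin{equation}\label{eq:conj}
C^{-1}\le \cW_p(f)\le C
\end{equation}
for all non-constant eigenfunctions, with $C$ depending only on $p$ and on the manifold.
\medskip

The lower bound is a dimension-free statement. De Ponti and Farinelli \cite{DF} proved it on $\RCD(K,\infty)$ spaces of finite measure, with a constant depending only on $K$ and on a lower bound for $\lambda$. Mukherjee \cite{Mu} gave a different proof for manifolds.

The upper bound was obtained in \cite{St} with an extra factor $\sqrt{\log\lambda}$, and Cavalletti and Farinelli \cite{CF} extended this estimate to $\RCD(K,N)$ spaces for $p=1$. On closed manifolds the factor was removed by Carroll, Massaneda and Ortega-Cerd\`a \cite{CMO} for $p=1$, and by Mukherjee, in the November 2026 version of \cite{Mu}, for all $p\in[1,\infty]$. So \eqref{eq:conj} is now a theorem in the smooth case. Mukherjee also shows that $\cW_\infty(f)\le 2j_{(n-2)/2,1}+O(\lambda^{-1})$ in dimension $n$, where $j_{(n-2)/2,1}$ is the first positive zero of the Bessel function $J_{(n-2)/2}$. His arguments use the smoothness of the metric, and the error term depends on the manifold. The validity of the upper bound on $\RCD(K,\infty)$ spaces was pointed out as an open problem in \cite{DF}.
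\medskip

This paper has two aims. The first is to prove \eqref{eq:conj} on $\RCD(K,N)$ spaces with an explicit dependence on $p$ and $N$. The second is to show that this dependence is optimal in the whole range of the two parameters, which leads to a negative answer to the problem in \cite{DF}. We write $K^-:=\max\{-K,0\}$ and, for $N\in(1,\infty)$ and $p\in[1,\infty]$,
\[
\Theta(p,N):=q\sqrt{\log(eN/q)},\qquad q:=\min\{p,N\}.
\]

\subsection{Two-sided bounds in finite dimension}
\begin{theorem}\label{th:main}
There is a universal constant $C$ with the following property. Let $(X,\di,\mm)$ be a compact $\RCD(K,N)$ space, $N\in(1,\infty)$, and let $f$ be a non-constant eigenfunction of eigenvalue $\lambda\ge NK^-$. Then
\[
1\le \cW_p(f)\le C\,\Theta(p,N)\qquad\text{for every }p\in[1,\infty].
\]
\end{theorem}
The first inequality is the theorem of \cite{DF}, and the new one is the second. For fixed $p<\infty$ the dimension enters only through $\sqrt{\log N}$. For $p\ge N$ we have $\Theta(p,N)=N$, and in this range compactness is not needed.

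\begin{theorem}\label{th:infty}
Let $(X,\di,\mm)$ be an $\RCD(K,N)$ space of finite measure, $N\in(1,\infty)$. Every non-constant eigenfunction $f$ of eigenvalue $\lambda\ge NK^-$ satisfies $\cW_\infty(f)\le16N$.
\end{theorem}

\begin{corollary}\label{cor:conj}
On every compact $\RCD(K,N)$ space, \eqref{eq:conj} holds for all non-constant eigenfunctions and all $p\in[1,\infty]$, with $C$ depending only on the space.
\end{corollary}

Theorem \ref{th:infty} is proved in Section \ref{sec:infty} by Laplacian comparison. The argument is a non-smooth counterpart of the one in \cite{Mu} that tests $(\Delta+\lambda)f^\pm$ against Dirichlet eigenfunctions of small balls. Theorem \ref{th:main} is proved in Section \ref{sec:upper}. As in \cite{St,DF} we use the heat flow. In time $1/\lambda$ a Brownian particle travels a distance of order $\sqrt{N/\lambda}$, which is far too much. We show that the \emph{density} $f^+$ moves much more slowly: its squared speed changes by $O(\lambda)$ from one dyadic time scale to the next, and only about $\log N$ scales matter.

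\subsection{Optimality and failure in infinite dimension}
The lower bound in Theorem \ref{th:main} has the right order, since $\cW_\infty(f)\le\pi$ on a circle. So does the upper bound.

\begin{theorem}\label{th:sharp}
There is a universal constant $c>0$ such that, for every $N\in(1,\infty)$ and $p\in[1,\infty]$, some non-constant eigenfunction $f$ on some compact $\RCD(0,N)$ space satisfies
\[
\cW_p(f)\ge c\,\Theta(p,N).
\]
\end{theorem}

\begin{theorem}\label{th:counter}
For every $K\in\R$ there are a compact $\RCD(K,\infty)$ space and eigenfunctions $f_j$ on it, of eigenvalues $\lambda_j\to\infty$, such that $\cW_1(f_j)\to\infty$. On this space the upper bound in \eqref{eq:conj} fails for every $p\in[1,\infty]$.
\end{theorem}

The same arguments determine the order of the best constant in the $L^1$ Bernstein inequality for eigenfunctions.

\begin{corollary}\label{cor:bern}
Under the assumptions of Theorem \ref{th:main},
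\[
\|\nabla f\|_{L^1}\le C\sqrt{\lambda\log(eN)}\;\|f\|_{L^1}
\]
with $C$ universal. The factor $\sqrt{\log(eN)}$ is optimal already for $K=0$.
\end{corollary}

The examples are built in Section \ref{sec:examples}. They are doubles of weighted Riemannian manifolds with boundary. We make no attempt to optimize the universal constants.

\section{Preliminaries}\label{sec:prel}
The letters $c,C$ denote positive universal constants that may change from line to line. All metric measure spaces have finite measure and full support. We refer to \cite{AGS14,Gi} for the definition of $\RCD$ spaces and for their calculus. We write $\Delta$ for the Laplacian and $H_t$ for the heat semigroup, and we identify a probability density $v$ with the measure $v\mm$.

\subsection{Wasserstein distances}
Let $\mu_0,\mu_1$ be probability measures. We write $\di_A$ for the distance from a set $A$. By Strassen's theorem \cite{Str}, $W_\infty(\mu_0,\mu_1)\le R$ if $\mu_0(A)\le\mu_1(\{\di_A\le R\})$ for all closed $A$. For $p<\infty$ the function $W_p^p$ is jointly convex. On a length space, for $1<p<\infty$ and $1/p+1/p'=1$, one has \cite[Proposition 2.10]{LS}
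\begin{equation}\label{eq:dual}
\frac1pW_p^p(\mu_0,\mu_1)=\sup\Big\{\int\zeta_1\,d\mu_1-\int\zeta_0\,d\mu_0\Big\},
\end{equation}
where $\zeta\in C^1([0,1],\mathrm{Lip}_b(X))$ satisfies $\partial_\sigma\zeta_\sigma+|D\zeta_\sigma|^{p'}/p'\le0$, and $|D\zeta|\ge|\nabla\zeta|$ is the slope. Finally, it is immediate from the definition that
\begin{equation}\label{eq:far}
W_p(\mu_0,\mu_1)\ge D\,\mu_0(A)^{1/p}\qquad\text{if }\di_A\ge D\quad\mu_1\text{-a.e.}
\end{equation}

\subsection{Curvature condition}
Let $X$ be an $\RCD(K,N)$ space. The estimate $|\nabla H_tw|\le e^{-Kt}H_t|\nabla w|$ of \cite{Sa} and the Cauchy--Schwarz inequality give, for Lipschitz $w$ with $0<\inf w\le\sup w<\infty$,
\begin{equation}\label{eq:BE}
\frac{|\nabla H_tw|^2}{H_tw}\le e^{-2Kt}H_t\Big(\frac{|\nabla w|^2}{w}\Big).
\end{equation}
For $K\neq0$ and non-zero $w\ge0$ in $L^1$, the Li--Yau type inequality of \cite[Theorem 1.3]{GM} reads
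\begin{equation}\label{eq:LY}
|\nabla\log H_tw|^2\le e^{-2Kt/3}\,\frac{\Delta H_tw}{H_tw}+\frac{NK}{3}\,\frac{e^{-4Kt/3}}{1-e^{-2Kt/3}}.
\end{equation}
If $X$ is compact, then the spectrum is discrete, eigenfunctions are Lipschitz, and for such $w$ and $t>0$ the function $H_tw$ is Lipschitz and strictly positive \cite{JLZ}.

For a closed set $A\ne\emptyset$ we have $|\nabla\di_A|=1$ a.e.\ outside $A$. The Laplacian comparison \cite[Theorem 5.14]{Gi}, applied to the $c$-concave function $\di_A^2/2$, gives
\begin{equation}\label{eq:comp}
\Delta\di_A^2\le 2N+2\sqrt{NK^-}\,\di_A\qquad\text{in the sense of distributions.}
\end{equation}

We also need the following case of Ketterer's gluing theorem \cite[Theorems 1.1 and 1.2]{Ke}, combined with the stability of the $\RCD$ condition.

\begin{proposition}\label{pr:double}
Let $M$ be a compact Riemannian manifold with connected boundary, outer unit normal $\nn$ and second fundamental form $\mathrm{II}$. Let $\Psi\in C^\infty(M)$ and let $N>\dim M$ be an integer. Assume that
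\[
\Ric_N:=\Ric+\Hess\Psi-\frac{d\Psi\otimes d\Psi}{N-\dim M}\ge K,\qquad \mathrm{II}\ge0,\qquad \operatorname{tr}\mathrm{II}-\partial_\nn\Psi\ge0 .
\]
Then the double of $(M,e^{-\Psi}\mathrm{vol})$ along $\partial M$ is an $\RCD(K,N)$ space.
\end{proposition}

\subsection{Eigenfunctions}
Let $-\Delta f=\lambda f$ with $\lambda>0$, and let $u^\pm:=2f^\pm/\|f\|_{L^1}$ be the densities of $\mu_f^\pm$. From $H_tu^+-H_tu^-=e^{-\lambda t}(u^+-u^-)$ and $u^+u^-=0$ we get
\begin{equation}\label{eq:sub}
H_tu^\pm\ge e^{-\lambda t}u^\pm\qquad\text{for all }t\ge0.
\end{equation}
On a compact $\RCD(K,\infty)$ space with $K<0$, \cite[Theorem 1.4]{DF} states that
\begin{equation}\label{eq:DF}
\cW_1(f)\ge2\Big(1-\frac KM\Big)^{\frac M{2K}-\frac12}\qquad\text{whenever }\lambda\ge M>0 .
\end{equation}

\section{Proof of the upper bound for $p=\infty$}\label{sec:infty}
\begin{proof}[Proof of Theorem \ref{th:infty}]
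After rescaling the distance, $\lambda=1$ and $NK^-\le1$. Put $r:=8N$, $m:=4N$ and
\[
\cE(w,\psi):=\int_X(w\psi-\nabla w\cdot\nabla\psi)\,d\mm,\qquad w,\psi\in W^{1,2}(X).
\]
The eigenvalue equation says that $\cE(u^+,\cdot)=\cE(u^-,\cdot)$. Differentiating \eqref{eq:sub} at $t=0$ shows that $\cE(u^\pm,\psi)\ge0$ whenever $\psi\ge0$. Also $\cE(u^\pm,1)=1$.

\medskip
\emph{Step $1$: a subsolution attached to a closed set.}

Let $A\ne\emptyset$ be closed and put $x:=\di_A/r$, $z:=(1-x^2)^+$, $\psi_A:=z^m$. By \eqref{eq:comp}, the chain rule and $m\ge4$,
\[
\Delta\psi_A+\psi_A\ge z^{m-2}\Big(z^2-\big(\tfrac18+x\big)z+\tfrac34x^2\Big)\ge z^{m-2}\Big(\tfrac12z^2-\tfrac38z+\tfrac14\Big)\ge0,
\]
where we used $xz\le(x^2+z^2)/2$, and $x^2=1-z$ on $\{z>0\}$. By density, $\cE(w,\psi_A)\ge0$ for all non-negative $w\in W^{1,2}(X)$. If $\eta:X\to[0,1]$ is Lipschitz and vanishes outside $A$, then, as $\psi_A=1$ on $A$,
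\[
\cE(u^\pm,\psi_A)\ge\cE(\eta u^\pm,\psi_A)=\int_X\eta u^\pm\,d\mm .
\]
Hence $\cE(u^\pm,\psi_A)\ge\mu_f^\pm(\interior A)$.

\medskip
\emph{Step $2$: conclusion.}

If $A,B$ are closed sets at distance at least $2r$, then $\psi_A+\psi_B\le1$, and so
\[
\mu_f^+(\interior A)+\mu_f^-(\interior B)\le\cE(u^+,\psi_A)+\cE(u^-,\psi_B)=\cE(u^+,\psi_A+\psi_B)\le1 .
\]
The inequality between the outer terms is trivial if $B$ is empty. Given a closed set $E$, choose $A=\{\di_E\le\varepsilon\}$ and $B=\{\di_E\ge2r+\varepsilon\}$ and let $\varepsilon\downarrow0$. We obtain $\mu_f^+(E)\le\mu_f^-(\{\di_E\le2r\})$, and Strassen's theorem gives $W_\infty(\mu_f^+,\mu_f^-)\le2r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Theorem \ref{th:infty} gives the upper bound for $\lambda\ge NK^-$, and for smaller $\lambda$ we have $\cW_\infty(f)\le\sqrt{NK^-}\diam X$. The lower bound is \eqref{eq:DF}, with $M$ the first positive eigenvalue.
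\end{proof}

\section{Proof of the upper bound for finite $p$}\label{sec:upper}
The next proposition is the source of the logarithm. Its proof is a computation along entropic interpolations $H_sv\cdot H_{t-s}r$, for which see \cite{Le}.

\begin{proposition}\label{pr:score}
Let $X$ be a compact $\RCD(-1/N,N)$ space. Let $v\in D(\Delta)$ be a probability density with $0<\inf v\le\sup v<\infty$ and $|\Delta v|\le v$, and put $v_t:=H_tv$. Then, for all $t>0$ and $2\le p<\infty$,
\begin{equation}\label{eq:score}
\|\nabla\log v_t\|_{L^p(v_t\mm)}\le C\Big(1+\log^+\frac Nt+\frac pt\Big)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
We have $|\Delta v_t|\le v_t$, and therefore $|\log(v_t/v_s)|\le|t-s|$. For $k\ge0$, say that a function $r$ is \emph{$(t,k)$-admissible} if $\inf r>0$, $r\le e^k$ and $\int rv_t\,d\mm=1$. For such $r$ put
\[
I(t,r):=\int_X|\nabla\log v_t|^2\,rv_t\,d\mm .
\]

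\emph{Step $1$: doubling the time.}

We claim that for every $(t,k)$-admissible $r$ there are $t'\in[2t,3t]$ and a $(t',k+2t)$-admissible $r'$ with
\begin{equation}\label{eq:step}
I(t,r)\le e^{2t/N}\Big(12+\frac kt+I(t',r')\Big).
\end{equation}
For $s\in[0,t]$ consider
\[
a:=v_s,\qquad b:=H_{t-s}r,\qquad c:=v_{s+2t},\qquad\rho:=ab,
\]
and let $\alpha,\beta,\gamma$ be the gradients of $\log a,\log b,\log c$. For $0<s<t$ the functions $a,b,c$ are Lipschitz, bounded away from zero and in $D(\Delta)$, and $\rho$ is a probability density. Below all integrals over $X$ are taken with respect to $\mm$. By \eqref{eq:BE} and the symmetry of $H_{t-s}$,
\begin{equation}\label{eq:one}
I(t,r)\le e^{2t/N}\int|\alpha|^2\rho .
\end{equation}
Integration by parts gives
\[
-\int\alpha\cdot\beta\,\rho=\int\frac{\Delta a}a\,\rho\le1,\qquad
\int\gamma\cdot(\alpha+\beta-\gamma)\,\rho=\int\nabla c\cdot\nabla\frac\rho c=-\int\frac{\Delta c}c\,\rho\le1 .
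\]
We insert these bounds in the identity
\[
|\alpha|^2-|\gamma|^2=|\alpha-\gamma|^2+2(\alpha-\gamma)\cdot\beta-2\alpha\cdot\beta+2\gamma\cdot(\alpha+\beta-\gamma)
\]
and find
\begin{equation}\label{eq:two}
\int|\alpha|^2\rho\le\int|\gamma|^2\rho+4+\int\big(2|\alpha-\gamma|^2+|\beta|^2\big)\rho .
\end{equation}
Since $\partial_sa=\Delta a$, $\partial_sb=-\Delta b$ and $\partial_sc=\Delta c$, another integration by parts yields
\[
\frac d{ds}\int\rho\log b=\int|\beta|^2\rho,\qquad\frac d{ds}\int\rho\log\frac ac=-\int|\alpha-\gamma|^2\rho .
\]
The quantity $\int\rho\log b$ is at most $k$ at $s=t$, and it is non-negative at $s=0$ by Jensen's inequality. Moreover $|\log(a/c)|\le2t$. Consequently the last term of \eqref{eq:two} has integral at most $8t+k$ over $(0,t)$, and for some $s\in(0,t)$ it is at most $8+k/t$. For this $s$ put $t':=s+2t$ and $r':=\rho/c$. Then $r'\le e^{k+2t}$ and $I(t',r')=\int|\gamma|^2\rho$, so \eqref{eq:step} follows from \eqref{eq:one} and \eqref{eq:two}.

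\medskip
\emph{Step $2$: iteration.}

If $t\ge N$, inequality \eqref{eq:LY} at time $N$ with $w=v_{t-N}$ gives $|\nabla\log v_t|^2\le4$. In general we start from $(t_0,k_0)=(t,k)$ and apply Step 1 repeatedly, until the first index $J$ with $t_J\ge N$. Since $t_{j+1}\ge2t_j$, we have
\[
J\le1+\log_2^+\frac Nt,\qquad\sum_{j<J}t_j\le2N,\qquad k_j=k+2\sum_{i<j}t_i\le k+2t_j,\qquad\sum_{j<J}\frac1{t_j}\le\frac2t .
\]
It follows that $I(t,r)\le e^4(14J+2k/t+4)$. By approximation this bound also holds for $r=e^k\chi_E$, where $E$ is any set with $\int_Ev_t\,d\mm=e^{-k}$. Taking for $E$ the superlevel sets of $|\nabla\log v_t|$ we deduce that, for every $k\ge0$, the set
\[
\Big\{|\nabla\log v_t|^2>C\Big(1+\log^+\frac Nt+\frac kt\Big)\Big\}
\]
has $v_t\mm$-measure at most $e^{-k}$. Integrating this tail bound gives \eqref{eq:score}.
\end{proof}

For $2\le p<\infty$ we set $A_p:=(1+\log^+(N/p))^{1/2}$.

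\begin{lemma}\label{lem:speed}
Under the assumptions of Proposition \ref{pr:score}, $W_p(v,H_sv)\le CA_p(p+s)$ for all $s>0$.
\end{lemma}

\begin{proof}
This is the usual Kuwada-type duality argument. Since $\log^+(N/t)\le\log^+(N/p)+p/t$, the right hand side of \eqref{eq:score} is at most $\omega(t):=C(A_p+\sqrt{p/t})$. If $\zeta$ is as in \eqref{eq:dual} and $t,h>0$, Young's inequality gives
\[
\frac d{d\sigma}\int\zeta_\sigma v_{t+\sigma h}\,d\mm\le\int\Big(h|\nabla\zeta_\sigma||\nabla\log v_{t+\sigma h}|-\frac{|\nabla\zeta_\sigma|^{p'}}{p'}\Big)v_{t+\sigma h}\,d\mm\le\frac{(h\omega(t))^p}p .
\]
Hence $W_p(v_t,v_{t+h})\le h\omega(t)$. Passing to Riemann sums, $W_p(v,v_s)\le\int_0^s\omega\le CA_p(p+s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The lower bound is \eqref{eq:DF} with $M=\lambda$ and curvature bound $-\lambda$. For $p\ge N$ the upper bound follows from Theorem \ref{th:infty}. For $p<N$ it is enough to prove
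\begin{equation}\label{eq:goal}
\cW_p(f)\le CpA_p\qquad\text{for }2\le p<\infty,
\end{equation}
because the range $p<2$ then follows from $\cW_p\le\cW_2$ and $\Theta(p,N)\ge\sqrt{\log(eN)}$. We normalize $\lambda=1$, so that $K\ge-1/N$.

\medskip
\emph{Step $1$: regularization by resolvents.}

Let $u$ be one of $u^+,u^-$, and for $\tau\in(0,1]$ put
\[
R_\tau:=(1-\tau\Delta)^{-1}=\int_0^\infty e^{-s}H_{\tau s}\,ds,\qquad v:=R_\tau u .
\]
Then $v$ is a probability density, bounded above and away from zero, and $\tau\Delta v=v-u\le v$. By \eqref{eq:sub} we have $H_tv\ge e^{-t}v$, whence $\Delta v\ge-v$. So $|\tau\Delta v|\le v$, and Lemma \ref{lem:speed} applies on the space $(X,\di/\sqrt\tau,\mm)$, which is $\RCD(-1/N,N)$. In the original distance it says that
\begin{equation}\label{eq:scaled}
W_p(R_\tau u,H_{\tau s}R_\tau u)\le CA_p\sqrt\tau\,(p+s)\qquad\text{for all }s>0 .
\end{equation}
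The resolvent identity $R_{2\tau}=\frac12R_\tau+\frac12R_{2\tau}R_\tau$ and the convexity of $W_p^p$ now give
\[
W_p(R_\tau u,R_{2\tau}u)\le CA_p\sqrt\tau\Big(\int_0^\infty e^{-s}(p+2s)^p\,ds\Big)^{1/p}\le CpA_p\sqrt\tau .
\]
We sum over $\tau=2^{-j}$, $j\ge1$, noting that $R_\tau u\to u$ in $L^1$, and hence in $W_p$, as $\tau\downarrow0$. Then we use \eqref{eq:scaled} once more with $\tau=1$ and $s=p$. The result is
\begin{equation}\label{eq:move}
W_p(u^\pm,w^\pm)\le CpA_p,\qquad\text{where }w^\pm:=H_pR_1u^\pm .
\end{equation}

\emph{Step $2$: cancellation.}

Put $\varepsilon:=e^{-p}/2$. Since $f$ is an eigenfunction, $w^+-\varepsilon u^+=w^--\varepsilon u^-$. This function is non-negative, because at each point one of $u^\pm$ vanishes. Leaving this common mass in place, we get $W_p(w^+,w^-)\le\varepsilon^{1/p}W_p(u^+,u^-)$. Together with \eqref{eq:move} this gives
\[
W_p(u^+,u^-)\le CpA_p+e^{-1}W_p(u^+,u^-).
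\]
The left hand side is finite as $X$ is compact, and \eqref{eq:goal} follows.
\end{proof}

\section{Proof of the optimality}\label{sec:examples}
\subsection{Spheres}
Let $k\ge2$ and let $\sigma$ be the uniform probability measure on $\Sp^k$. Let $Y$ be the zonal harmonic of degree $k$ with pole $o$, normalized by $Y(o)=\max|Y|=1$. Its eigenvalue is $\Lambda:=k(2k-1)\in[k^2,2k^2]$.

\begin{lemma}\label{lem:sphere}
We have $Y>0$ on $B_{1/7}(o)$ and $\int_{B_{1/14}(o)}Y\,d\sigma\ge e^{-Ck}$.
\end{lemma}

\begin{proof}
As a function of the distance $\theta$ from $o$, the ratio $w:=-Y'/Y$ satisfies $w(0)=0$ and $w'=w^2-(k-1)w\cot\theta+\Lambda$. If $\theta\le1/7$ then $\cot\theta>6$, so $w'<0$ whenever $w=k$. Thus $w<k$ and $Y\ge e^{-k\theta}$ on $[0,1/7]$. Finally $\sigma(B_{1/14}(o))\ge e^{-Ck}$.
\end{proof}

By \eqref{eq:far} this gives $\cW_p(Y)\ge ck\,e^{-Ck/p}$. The work is to gain the logarithm.

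\begin{proposition}\label{pr:example}
There is a universal constant $R_0\ge1$ such that, for all integers $k\ge2$ and $n\ge R_0k$, there are a compact $\RCD(K,2n+k)$ space with $K>0$ and an eigenfunction $f$ on it satisfying
\[
\cW_p(f)\ge c\,k\sqrt{\log(n/k)}\;e^{-Ck/p}\qquad\text{for every }p\in[1,\infty].
\]
\end{proposition}

Let us describe the idea. The function $\prod_{i\le n}\cos x_i$ on a cube has eigenvalue $n$. However, on most of its $L^1$ mass the square of its logarithmic gradient is of order $n\log n$, so the heat flow moves this mass unusually fast. We cut the cube with a convex hypersurface that the flow crosses at this speed, and we double along the cut. The mass then sits unusually far from the cut. To keep it far from the rest of the nodal set, the faces of the cube are replaced by a potential, which is produced by warping a factor $\Sp^k$.

For the proof we fix
\[
\delta:=(k/n)^{\alpha},\qquad L:=\log(1/\delta),\qquad\kappa:=\delta^5 ,
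\]
where $\alpha>0$ is a small universal constant. The letter $Q$ denotes a quantity of the form $C\delta^{-C}$, which may change from line to line and in which $C$ does not depend on $\alpha$. Only finitely many such quantities occur. Choosing first $\alpha$ small and then $R_0$ large, we may assume that $\delta$ is as small as we wish and that
\begin{equation}\label{eq:Q}
Q\le(n/k)^{1/10}\qquad\text{for each of them.}
\end{equation}

\subsection{A one-dimensional model}
Define an odd increasing function $b=b(x)$ on $\R$ by $x=(1-\delta^2)\arctan b+\delta^2b$, and put $a(x):=\int_0^xb$. Then
\[
b'=\frac{1+b^2}{1+\delta^2b^2}\in[1,\delta^{-2}],\qquad a=\frac{1-\delta^2}2\log(1+b^2)+\frac{\delta^2b^2}2,
\]
and in particular
\begin{equation}\label{eq:ea}
e^{-a}\le2(1+b^2)^{-1/2}e^{-\delta^2b^2/4}.
\end{equation}
Let $\cL_1:=\partial_x^2-\kappa x\partial_x$. Since $1+b^2-b'=\delta^2b^2b'$, we have
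\begin{equation}\label{eq:v}
\cL_1e^{-a}=\Big(v-1-\frac1L\Big)e^{-a},\qquad v:=\frac1L+\delta^2b^2b'+\kappa xb .
\end{equation}
The function $v$ is even and $v\ge1/L$. Moreover $|v''|\le Q$, because $|b''|\le Q/(1+|b|)$ and $|x|\le|b|$.

Next let $\xi(t):=\log(1+e^t)$. One checks directly that
\[
0<\xi'\le\min\{1,\xi\},\qquad\xi(t)\le\min\{e^t,2e^{t/2}\},\qquad0\le-(\log\xi)''(t)\le Ce^t .
\]
From now on $\xi$ and its derivatives are evaluated at $t=(L-a(x))/2$, so that $e^t=\delta^{-1/2}e^{-a/2}$. We define the even function $g:=-2\log\xi$. Then
\[
g'=\frac{\xi'}\xi\,b,\qquad g''=\frac{\xi'}\xi\,b'-\frac12(\log\xi)''\,b^2 .
\]
As $t\le L/2$ and $\xi'/\xi$ decreases in $t$, we have $1/L\le\xi'/\xi\le1$. Also $e^tb^2\le C\delta^{-2}$ by \eqref{eq:ea}. Therefore
\begin{equation}\label{eq:g}
1/L\le g''\le C\delta^{-2}.
\end{equation}
Consider the probability measures
\[
\pi_1:=z_0^{-1}e^{-2a-\kappa x^2/2}\,dx,\qquad\rho_1:=z^{-1}e^{-a-g-\kappa x^2/2}\,dx .
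\]
Both are even, and the second derivatives of their potentials are at least $1$. So they have variance at most $1$ and are sub-Gaussian with a universal constant.

\begin{lemma}\label{lem:1d}
We have
\[
\int(g'^2+v)\,d\rho_1\le\frac CL,\qquad\int\cL_1g\,d\rho_1\ge\frac34,\qquad\int g\,d\rho_1-\int g\,d\pi_1\ge\frac cL .
\]
The density $r:=d\rho_1/d\pi_1$ is even, non-decreasing on $[0,\infty)$ and bounded by $Q$.
\end{lemma}

\begin{proof}
We have $e^{-g}=\xi^2\le L^2$ everywhere, while $a\le2$ and $\xi\ge cL$ on $[-1,1]$. Hence $z$ is comparable to $L^2$, and $z_0$ is comparable to $1$. Changing variable from $x$ to $b$ and using \eqref{eq:ea}, we get
\begin{align*}
z\int g'^2\,d\rho_1&\le\int b^2e^{-a}\,dx\le2\int\frac{1+\delta^2b^2}{\sqrt{1+b^2}}\,e^{-\delta^2b^2/4}\,db\le CL,\\
z\int\delta^2b^2b'\,d\rho_1&\le\int\delta^2b^2\xi^2e^{-a}\,db\le4\delta^{3/2}\int b^2e^{-3a/2}\,db\le C .
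\end{align*}
Since $\kappa xb\le\delta^3x^2$, the first inequality follows. Two integrations by parts and \eqref{eq:v} give the second one:
\[
\int\cL_1g\,d\rho_1=\int g'(a'+g')\,d\rho_1\ge\int g'a'\,d\rho_1=1+\frac1L-\int v\,d\rho_1 .
\]
The density $r=(z_0/z)e^a\xi^2$ is at most $Ce^L$, and $r'=(1-\xi'/\xi)br$ has the sign of $x$. Finally,
\[
\int g\,d\rho_1-\int g\,d\pi_1=\frac12\iint\big(r(x)-r(y)\big)\big(g(x)-g(y)\big)\,d\pi_1(x)\,d\pi_1(y).
\]
The integrand is non-negative. On $[0,1]$ we have $r'\ge cx$ and $g'\ge x/L$, and the density of $\pi_1$ is at least $c$. This proves the third inequality.
\end{proof}

\subsection{The space}
On $\R^n$ let $\mm_0:=e^{-\kappa|x|^2/2}dx$ and $\cL:=\Delta-\kappa x\cdot\nabla$, and put
\[
F:=\prod_ie^{-a(x_i)},\qquad G:=\sum_ig(x_i),\qquad V:=\sum_iv(x_i),\qquad\lambda_0:=n\Big(1+\frac1L\Big).
\]
Then $\cL F=(V-\lambda_0)F$. The product measures $\pi:=\pi_1^{\otimes n}$ and $\rho:=\rho_1^{\otimes n}$ are $z_0^{-n}F^2\mm_0$ and $z^{-n}Fe^{-G}\mm_0$. We define the smooth convex domain
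\[
\Omega:=\{G<\ell\},\qquad\ell:=\int G\,d\rho+n^{3/4}.
\]
By \eqref{eq:g} we have $\ell-G(0)\le C\delta^{-2}n$, and then
\begin{equation}\label{eq:size}
|x|^2\le CL\delta^{-2}n,\qquad|\nabla G|+|\nabla V|\le Q\sqrt n,\qquad|\cL G|+|\cL V|\le Qn\qquad\text{on }\overline\Omega .
\end{equation}
Since $|\nabla V|\le Q|x|$ and $|\nabla G|\ge|x|/L$, we can fix $0<\beta\le Q$ with $|\nabla V|\le\beta|\nabla G|$. The potential $U:=V-\beta e^{G-\ell}$ satisfies
\begin{equation}\label{eq:U}
U\ge\frac n{2L},\quad|\nabla U|\le Q\sqrt n,\quad|\cL U|\le Qn\ \text{ on }\overline\Omega,\qquad\nabla U\cdot\nabla G\le0\ \text{ on }\partial\Omega .
\end{equation}
Let $\varphi:=\frac12\log(\Lambda/U)$. We endow $M:=\overline\Omega\times\Sp^k$ with the metric $dx^2+e^{2\varphi}g_{\Sp^k}$ and the measure $\mm_0\otimes\sigma$, and we let $X$ be its double.

\begin{lemma}\label{lem:curv}
The space $X$ is $\RCD(K,2n+k)$ for some $K>0$.
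\end{lemma}

\begin{proof}
We check the assumptions of Proposition \ref{pr:double} with $N=2n+k$. Up to a constant, the measure is $e^{-\Psi}\mathrm{vol}$ with $\Psi=\kappa|x|^2/2+k\varphi$. By \eqref{eq:U}, $|\nabla\varphi|^2\le Q/n$ and $|\cL\varphi|\le Q$, where derivatives are Euclidean.

In a warped product, $\Ric$ equals $-k(\Hess\varphi+d\varphi\otimes d\varphi)$ on horizontal vectors and $(k-1)e^{-2\varphi}-\Delta\varphi-k|\nabla\varphi|^2$ on vertical unit vectors. On the latter, $\Hess\Psi$ equals $\nabla\Psi\cdot\nabla\varphi$, and neither tensor has mixed terms. So for a horizontal unit vector $e$ and a vertical unit vector $e'$, by \eqref{eq:Q}, \eqref{eq:size} and \eqref{eq:U},
\begin{align*}
\Ric_N(e,e)&=\kappa-k(\partial_e\varphi)^2-\frac{(\partial_e\Psi)^2}n\ge\kappa-\frac{Qk}n-CL\delta^3\kappa\ge\frac\kappa2,\\
\Ric_N(e',e')&=(k-1)\frac U\Lambda-\cL\varphi\ge\frac n{8Lk}-Q\ge1 .
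\end{align*}
On $\partial M$ we have $\nn=\nabla G/|\nabla G|$. The form $\mathrm{II}$ has no mixed terms. It equals $\Hess G/|\nabla G|\ge0$ on horizontal vectors, and $\partial_\nn\varphi$ on vertical unit vectors, which is non-negative by \eqref{eq:U}. Lastly, by \eqref{eq:g} and \eqref{eq:size},
\[
|\nabla G|\,(\operatorname{tr}\mathrm{II}-\partial_\nn\Psi)=\Delta G-\Hess G(\nn,\nn)-\kappa x\cdot\nabla G\ge\frac{n-1}L-CL\delta n>0 .\qedhere
\]
\end{proof}

\subsection{The eigenfunction}
Let $u>0$ be the first Dirichlet eigenfunction of $-\cL+U$ on $\Omega$, and let $\lambda$ be its eigenvalue. The weighted Laplacian of $M$ is $\cL+(U/\Lambda)\Delta_{\Sp^k}$. Hence $u(x)Y(\omega)$ is a Dirichlet eigenfunction on $M$, and its odd extension $f$ is an eigenfunction on $X$, of eigenvalue $\lambda$. Let $\nu$ be the probability measure on $\Omega$ proportional to $u\mm_0$.

The functions $g-g(0)$, $g'^2$, $v$ and $\cL_1g$ are bounded in absolute value by $Q(1+x^2)$, so they are sub-exponential under $\pi_1$ and $\rho_1$. Lemma \ref{lem:1d} and Bernstein's inequality for sums of independent variables have two consequences. First, for a suitable universal $C_1$,
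\begin{equation}\label{eq:good}
\rho(\R^n\setminus\cG)\le e^{-n/Q},\qquad\text{where }\cG:=\Big\{|\nabla G|^2\le\frac{C_1n}L,\ V\le\frac{C_1n}L,\ \cL G\ge\frac n2\Big\}.
\end{equation}
Second,
\begin{equation}\label{eq:pi}
\ell-\int G\,d\pi\ge\frac{cn}L,\qquad\pi(\Omega)\ge\frac12,\qquad\int_\Omega e^{G-\ell}\,d\pi\le e^{-n/Q}.
\end{equation}

\begin{lemma}\label{lem:ground}
We have $n/2\le\lambda\le2n$ and $\nu(\Omega\setminus\cG)\le e^{-n/Q}$.
\end{lemma}

\begin{proof}
Let $h:=u/F$, extended by zero and normalized by $\int h^2\,d\pi=1$. The operator $\mathcal A:=\cL+2\nabla\log F\cdot\nabla$ is symmetric in $L^2(\pi)$. It generates a semigroup $P_t$ and a diffusion $Z_t$ whose coordinates evolve independently. The potential of $\pi$ has Hessian at least $2$. So $\pi$ satisfies the Poincar\'e inequality with constant $1/2$, relative entropy with respect to $\pi$ decays like $e^{-4t}$, and Wang's Harnack inequality holds (see \cite{Wa} and \cite[Chapters 4 and 5]{BGL}):
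\begin{equation}\label{eq:Wang}
(P_th(x))^2\le P_t(h^2)(y)\,\exp\Big(\frac{2|x-y|^2}{e^{4t}-1}\Big).
\end{equation}

\emph{Step $1$: upper bound on $h$.}

In $\Omega$ we have $-\mathcal Ah=(\lambda-\lambda_0+\beta e^{G-\ell})h$, and $\lambda-\lambda_0$ is the first Dirichlet eigenvalue of $-\mathcal A-\beta e^{G-\ell}$. Testing its Rayleigh quotient with $(\ell-G)^+$ and using \eqref{eq:size} and \eqref{eq:pi}, we get
\[
-\beta\le\lambda-\lambda_0\le Q/n .
\]
In particular $n/2\le\lambda\le2n$. Let $T:=\log n$ and let $\tau$ be the exit time of $Z$ from $\Omega$. The Feynman--Kac formula gives
\begin{equation}\label{eq:FK}
n^{-Q}\,\E_x[h(Z_T);\tau>T]\le h(x)\le n^QP_Th(x),\qquad x\in\Omega .
\end{equation}
For $t=T$ and $x,y\in\Omega$ the exponent in \eqref{eq:Wang} is at most $1$, by \eqref{eq:size}. Integrating over $y\in\Omega$ with respect to $\pi$ we find $P_Th\le3$ on $\Omega$, and so $h\le n^Q$. By \eqref{eq:pi} and \eqref{eq:Q} it follows that
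\[
\int|\nabla h|^2\,d\pi=\lambda-\lambda_0+\beta\int e^{G-\ell}h^2\,d\pi\le\frac Qn+n^Qe^{-n/Q}
\]
is as small as we wish. The Poincar\'e inequality then yields $\pi(\{h\ge1/2\})\ge0.95$.

\medskip
\emph{Step $2$: lower bound on $h$ in mean.}

Start the diffusion from the law $\rho$, and denote also by $P_t$ and $\mathcal A$ the one-dimensional semigroup and generator. The coordinates $Z^i$ are independent, and $Z^i_t$ has density $P_tr\le Q$ with respect to $\pi_1$. By the comparison principle for the one-dimensional diffusion $|Z^i|$, the even function $P_tg$ is non-decreasing on $[0,\infty)$. Hence, by Lemma \ref{lem:1d},
\[
\frac d{dt}\E g(Z^i_t)=-\int r'(P_tg)'\,d\pi_1\le0,\qquad\text{and so}\qquad\E G(Z_t)\le\ell-n^{3/4}.
\]
By It\^o's formula, $g(Z^i_t)-\E g(Z^i_t)$ is the sum of its initial value, of a martingale with quadratic variation $2\int_0^tg'(Z^i_s)^2ds$, and of the time integral of $\mathcal Ag(Z^i_s)-\E\mathcal Ag(Z^i_s)$. Also $|\mathcal Ag|\le Q(1+x^2)$. Independence, Doob's inequality and the Cauchy--Schwarz inequality give
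\[
\E\sup_{t\le T}|G(Z_t)-\E G(Z_t)|^2\le Qn(1+T)^2 .
\]
Thus, with probability at least $0.9$, this supremum of deviations is less than $n^{3/4}$. On that event $\tau>T$ and $G(Z_0)>\ell-2n^{3/4}$.

The law of $Z_T$ has entropy at most $e^{-4T}n\log Q$ with respect to $\pi$. By Pinsker's inequality and Step 1, $h(Z_T)\ge1/2$ with probability at least $0.9$. From \eqref{eq:FK} we conclude that
\[
\int_{\{G>\ell-2n^{3/4}\}}h\,d\rho\ge n^{-Q}.
\]

\emph{Step $3$: conclusion.}

Since $u\mm_0=z^nhe^G\rho$, the two steps and \eqref{eq:good} show that
\[
\int_\Omega u\,d\mm_0\ge z^ne^{\ell-2n^{3/4}}n^{-Q},\qquad\int_{\Omega\setminus\cG}u\,d\mm_0\le z^ne^\ell\,n^Qe^{-n/Q}.
\]
By \eqref{eq:Q}, both $n^{3/4}$ and $Q\log n$ are negligible with respect to $n/Q$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:example}]
In view of Lemma \ref{lem:curv}, it remains to estimate $\cW_p(f)$. Put $y:=\ell-G$ and $E:=\cG\cap\{y\ge k\}$.

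\medskip
\emph{Step $1$: the set $E$ carries enough mass.}

The function $\chi:=e^{6\min\{y,k\}}-1$ vanishes on $\partial\Omega$. We test the equation of $u$ with $\chi$, use $U\ge0$, and integrate by parts on $\{0<y<k\}$. The boundary term on the regular level set $\{y=k\}$ is non-negative, so
\[
\lambda\int_\Omega u\chi\,d\mm_0\ge\int_\Omega\nabla u\cdot\nabla\chi\,d\mm_0\ge-\int_{\{0<y<k\}}u\,\cL\chi\,d\mm_0 .
\]
On $\{0<y<k\}$ we have
\[
\cL\chi+\lambda\chi=e^{6y}\big(36|\nabla G|^2-6\cL G+\lambda\big)-\lambda .
\]
This is at most $-\lambda$ on $\cG$, because $\lambda\le2n$ and $L\ge36C_1$, and at most $Q\lambda e^{6k}$ elsewhere, by \eqref{eq:size}. Hence
\[
\nu(\cG\cap\{y<k\})\le e^{6k}\nu(\{y\ge k\})+Qe^{6k}\nu(\Omega\setminus\cG),
\]
and therefore $1\le(1+e^{6k})\nu(E)+Qe^{6k}\nu(\Omega\setminus\cG)$. The last term is at most $1/2$ by Lemma \ref{lem:ground} and \eqref{eq:Q}. Thus $\nu(E)\ge e^{-6k}/4$.

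Let $A:=E\times B_{1/14}(o)$, seen in the first copy of $M$. Since $\int_Xf^+=\int u\,d\mm_0\int|Y|\,d\sigma$ and $|Y|\le1$, Lemma \ref{lem:sphere} gives $\mu_f^+(A)\ge e^{-Ck}$.

\medskip
\emph{Step $2$: the set $A$ is far from $\{f\le0\}$.}

Let $D:=\varepsilon k\sqrt{L/n}$, with $\varepsilon>0$ small and universal, and let $x\in E$. On the closed Euclidean ball of centre $x$ and radius $D$ we have, by \eqref{eq:g} and \eqref{eq:Q},
\[
|\nabla G|\le\sqrt{C_1n/L}+QD\le2\sqrt{C_1n/L},\qquad G\le\ell-k+2\varepsilon\sqrt{C_1}\,k<\ell .
\]
So this ball lies in $\Omega$. On it we also have
\[
U\le V\le\frac{C_1n}L+Q\sqrt n\,D\le\frac{2C_1n}L,\qquad\text{whence}\qquad e^\varphi\ge k\sqrt{\frac L{2C_1n}} .
\]
Consequently a curve in $X$ of length at most $D$ starting in $A$ does not reach $\partial M$, and its spherical component has length at most $\varepsilon\sqrt{2C_1}<1/14$. By Lemma \ref{lem:sphere}, $f>0$ along it. Now \eqref{eq:far} gives
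\[
\cW_p(f)\ge\sqrt{n/2}\;D\,e^{-Ck/p}\ge c\,k\sqrt L\;e^{-Ck/p},
\]
and $L=\alpha\log(n/k)$.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorem \ref{th:sharp}]
Let $q=\min\{p,N\}$. If $N/q$ exceeds a large universal constant, apply Proposition \ref{pr:example} with $k=\lceil q\rceil+1$ and $n=\lfloor N/3\rfloor$. Then $2n+k\le N$, $k\le3p$ and $\log(n/k)\ge c\log(eN/q)$, which gives the claim. Otherwise $\Theta(p,N)\le Cq$. In this case we take the harmonic $Y$ on $\Sp^k$ with $k=\lfloor q\rfloor$ if $q\ge2$. If $q<2$ we take any non-constant eigenfunction on a circle and use $\cW_p\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:counter}]
Proposition \ref{pr:example} with $k=2$ and $n\to\infty$ provides compact $\RCD(K_j,\infty)$ spaces $X_j$ with $K_j>0$, and eigenfunctions $\tilde f_j$ with $\cW_1(\tilde f_j)\to\infty$. After rescaling we may assume that $X_j$ has mass one, has diameter at most $2^{-j}$, and is $\RCD(K,\infty)$.

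Let $X:=\prod_jX_j$, with the product measure and the distance $(\sum_j\di_j^2)^{1/2}$. This compact space is the measured Gromov--Hausdorff limit of the finite products. So it is $\RCD(K,\infty)$, by tensorization \cite[Section 5]{AGS15} and stability \cite{AGS14}. For the same reason $X$ is the product of $X_j$ with an $\RCD(K,\infty)$ space, and the tensorization of the Cheeger energy shows that the lift $f_j$ of $\tilde f_j$ is an eigenfunction on $X$, with the same eigenvalue $\lambda_j$.

The projection onto $X_j$ is $1$-Lipschitz and maps $\mu^\pm_{f_j}$ to $\mu^\pm_{\tilde f_j}$. Hence $\cW_p(f_j)\ge\cW_1(\tilde f_j)\to\infty$ for every $p$. Finally $\sqrt{\lambda_j}\ge\cW_1(f_j)/\diam X\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bern}]
Normalize $\lambda=1$ and let $w^\pm:=H_2R_1u^\pm$, as in Section \ref{sec:upper}. Then $u^+-u^-=2e^2(w^+-w^-)$, and Proposition \ref{pr:score} gives
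\[
\|\nabla w^\pm\|_{L^1}\le\|\nabla\log w^\pm\|_{L^2(w^\pm\mm)}\le C\sqrt{\log(eN)} .
\]
This proves the inequality. Conversely, for $1$-Lipschitz $\zeta$ we have $\int\zeta f\,d\mm=\int\nabla\zeta\cdot\nabla f\,d\mm\le\|\nabla f\|_{L^1}$. By Kantorovich duality, $\|\nabla f\|_{L^1}\ge\frac12\cW_1(f)\|f\|_{L^1}$, and the optimality follows from Theorem \ref{th:sharp} with $p=1$.
\end{proof}

\end{document}
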